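\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbf z}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\hm}{\hat\mu}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Dynamic Monge--Kantorovich equations]{\bf Global existence and convergence for the dynamic Monge--Kantorovich equations via duality}
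\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Facca, Cardin and Putti conjectured that solutions of the continuum Physarum model $-\mathrm{div}(\mu\nabla u)=f$, $\mu_t=|\mu\nabla u|^\beta-\mu$ converge to the solution of the Monge--Kantorovich equations if $\beta=1$, and to that of a $p$-Poisson equation if $0<\beta<1$. We prove both statements for weak solutions in any dimension: such solutions exist for all times, and all of them converge. The solutions we construct have a duality gap of order $1/t$. For $\beta=1$ the conductivity is allowed to be a measure, with a relaxed law on its singular part, and every weak solution equals the classical one as long as the latter exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded convex open set, and let $0<\beta\le1$. This paper deals with the system
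\begin{equation}\label{DMK}
\left\{\begin{array}{ll}
-\mathrm{div}(\mu\nabla u)=f \quad&\hbox{in } (0,\infty)\times\Omega;\\[3pt]
\mu_t=|\mu\nabla u|^\beta-\mu \quad&\hbox{in } (0,\infty)\times\Omega;\\[3pt]
\mu\nabla u\cdot\nu_\Omega=0 &\hbox{on } (0,\infty)\times\partial\Omega;\\[3pt]
\mu(0,\cdot)=\mu_0 &\hbox{in }\Omega.
\end{array}\right.
\end{equation}
It describes a medium whose conductivity $\mu$ is reinforced by the flux passing through it and decays otherwise. For $\beta=1$ it was introduced by Facca, Cardin and Putti \cite{FCP} as a continuum version of the model of Tero, Kobayashi and Nakagaki \cite{TKN} for the slime mould \emph{Physarum polycephalum}. They conjectured that, as $t\to\infty$, its solutions approach a solution of the \emph{Monge--Kantorovich equations}
\begin{equation}\label{MK}
-\mathrm{div}(\mu^*\nabla u^*)=f,\qquad |\nabla u^*|\le1,\qquad |\nabla u^*|=1\ \hbox{ where }\mu^*>0,
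\end{equation}
which govern the optimal transport of $f^+$ onto $f^-$ for the distance cost (see \cite{BB,EG}). This conjecture underlies the numerical method of \cite{FDCP}. For $0<\beta<1$, the limit conjectured in \cite{FCP2} is given by the \emph{$p$-Poisson equation}
\begin{equation}\label{pP}
-\mathrm{div}(|\nabla u^*|^{p-2}\nabla u^*)=f,\qquad \mu^*=|\nabla u^*|^{p-2},\qquad p=\frac{2-\beta}{1-\beta}.
\end{equation}

On a finite graph the model is an ordinary differential equation, and for $\beta=1$ its convergence is well understood; see \cite{BMV,IJNT}, and \cite{Bon,SV} for extensions to $\ell^1$ minimisation and linear programming. Much less is known in the continuum. For $\beta=1$, bounded $f$ and H\"older continuous $\mu_0$, a solution exists for a short time on smooth domains \cite{FCP}. A functional which decreases along regular solutions and is minimised by $\mu^*$ was found in \cite{FDCP,FCP2}, and other gradient flows associated with it were studied in \cite{FPP}. We know of no earlier proof of global existence or of convergence for \eqref{DMK} itself. There are two obstacles. The equation for $\mu$ has no smoothing effect, so approximate conductivities might oscillate or concentrate. Moreover, $\mu$ degenerates as $t\to\infty$, and the equations have many degenerate equilibria which are not optimal.

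Our treatment of singular parts and of the second obstacle parallels the duality method which G\'orny and Maz\'on \cite{GM} developed for gradient flows of linear growth functionals. They obtain a vector field from the Fenchel--Rockafellar theorem and evaluate its pairing with a gradient by Green's formula, in the spirit of Anzellotti \cite{Anz}. Pointwise relations then follow by splitting the duality gap into nonnegative absolutely continuous and singular parts. Here the functional of linear growth is the total mass of the flux. Pairing the optimal field with $\nabla u(t)$ shows that the duality gap is integrable in time, and splitting the gap identifies the limit. As for the first obstacle, a local compactness argument shows that no oscillations are created.

\medskip
Our hypotheses on the data are the following.

{\flushleft (A1)} $f\in L^2(\Omega)$ and $\int_\Omega f\,dx=0$.

{\flushleft (A2)} $\mu_0\in L^\infty(\Omega)$ and $\mu_0\ge c_0$ for some constant $c_0>0$.

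\medskip
Under (A1)--(A2) we prove that \eqref{DMK} has a global weak solution (Theorem \ref{thm:existence}) and that \emph{every} global weak solution has the conjectured limit (Theorem \ref{thm:convergence}). For $\beta<1$, the conductivity and the flux are functions and they converge strongly. For $\beta=1$, they converge weakly* as measures. In both cases the solutions we construct satisfy
\[
\int_\Omega\mu(t)\,|\nabla u(t)-\nabla u^*|^2\,dx\le\frac Ct
\]
with an explicit constant (Theorem \ref{thm:rate}).

We do not prove global regularity, or uniqueness of weak solutions in general. In particular, for $\beta=1$ we do not exclude that $\mu$ acquires a singular part after the classical solution has ceased to exist. On such a part the equations hold in the relaxed form given in Definition \ref{def:weak}. While a classical solution exists, it is the only weak solution (Theorem \ref{thm:weakstrong}).

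Several ideas are borrowed. Logarithms of conductivities, weighted by an optimal flow, are a standard tool in the discrete theory \cite{Bon,BMV,IJNT,SV}. Our compactness proof combines truncated test functions as in \cite{BM} with the blow-up method of \cite{FM}. Propagating strong convergence from the initial datum is familiar from compressible fluids \cite{Lions}, and Theorem \ref{thm:weakstrong} is a relative energy argument of the kind used in \cite{BDS}.

Section \ref{sec:prelim} collects the facts we need on the stationary problem, together with two lemmas from measure theory. In Section \ref{sec:evolution} we define and construct weak solutions. Section \ref{sec:asymptotics} contains the proof of convergence.

\section{Preliminaries}\label{sec:prelim}

Conditions (A1)--(A2) are assumed from now on. We write $H^1_\diamond(\Omega)$ for the functions in $H^1(\Omega)$ with zero mean. We set
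\[
p'=2-\beta,\qquad a=\frac{2-\beta}{\beta}\ge1,
\]
and denote by $p\in(2,\infty]$ the exponent conjugate to $p'$. Thus $a=p'=1$ and $p=\infty$ when $\beta=1$. For numbers $\mu>0$, $g\ge0$ and $\gamma=\mu^{\beta-1}g^\beta$, we have
\begin{equation}\label{alg}
\mu g^2=\gamma^{2/\beta}\mu^a,\qquad g=\gamma^{1/p'}(\mu g^2)^{1/p},\qquad (\mu g)^{p'}\le\mu g^2+\mu^a.
\end{equation}
By convexity, every $\gamma\ge0$ satisfies
\begin{equation}\label{young}
a(\gamma-1)\le\frac{p'}2\big(\gamma^{2/\beta}-1\big).
\end{equation}

\subsection{The stationary problem}

A vector measure $\boldsymbol\sigma$ on $\Ob$ is called \emph{admissible} if $\int_{\Ob}\nabla v\cdot d\boldsymbol\sigma=\int_\Omega fv\,dx$ for all $v\in C^1(\Ob)$. Consider the problem
\begin{equation}\tag{P}\label{P}
\min\bigg\{\frac1{p'}\int_{\Ob}|\boldsymbol\sigma|^{p'}:\ \boldsymbol\sigma\hbox{ admissible}\bigg\},
\end{equation}
posed in $L^{p'}(\Omega;\R^N)$ if $\beta<1$ and among measures if $\beta=1$. It is in Fenchel--Rockafellar duality with
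\begin{equation}\tag{P*}\label{D}
\max\bigg\{\int_\Omega fv\,dx-\frac1p\int_\Omega|\nabla v|^p\,dx:\ v\in W^{1,p}(\Omega),\ \int_\Omega v\,dx=0\bigg\}.
\end{equation}
For $p=\infty$, the second integral is replaced by the constraint $|\nabla v|\le1$, and the maximisers are the Kantorovich potentials. The following is known.

\begin{theorem}\label{thm:stationary}
Problems \eqref{P} and \eqref{D} have solutions and the same value. The solution $\z$ of \eqref{P} is unique and belongs to $L^2(\Omega;\R^N)$. If $\mu^*:=|\z|^\beta$ and $u^*$ is any solution of \eqref{D}, then
\[
\z=\mu^*\nabla u^*\quad\hbox{a.e.},\qquad W:=\int_\Omega|\z|^{p'}dx=\int_\Omega fu^*\,dx.
\]
\end{theorem}

For $\beta=1$, see \cite[Chapter 4]{San}; the $L^2$ bound is due to De Pascale, Evans and Pratelli \cite{DEP}. For $\beta<1$ the duality is classical \cite{ET}, the function $u^*$ is unique, $|\nabla u^*|^2=(\mu^*)^{a-1}$, and $\z\in W^{1,2}(\Omega;\R^N)$ by the estimate of Cianchi and Maz'ya for convex domains \cite{CM}. The pair $(\mu^*,u^*)$ solves \eqref{MK} or \eqref{pP}, respectively. Since $\z\in L^2$, a density argument gives Green's formula
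\begin{equation}\label{green}
\int_\Omega\z\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\hbox{for all }v\in H^1(\Omega).
\end{equation}

\subsection{Two lemmas from measure theory}

The first lemma is a standard semicontinuity result, see \cite[Theorem 2.34 and Example 2.36]{AFP}.

\begin{lemma}\label{lem:lsc}
Let $\rho_n$ be nonnegative measures on a compact subset of a Euclidean space which converge weakly* to $\rho$. Let $g_n$ be scalar or vector functions with $\sup_n\int|g_n|^2d\rho_n<\infty$. Then a subsequence of $g_n\rho_n$ converges weakly* to a measure of the form $g\rho$, and $\int\zeta|g|^2d\rho\le\liminf_n\int\zeta|g_n|^2d\rho_n$ for all continuous $\zeta\ge0$.
\end{lemma}

The second concerns differentiability in $x$ after integration in time.

\begin{lemma}\label{lem:diff}
Let $u\in L^2(0,T;H^1(\Omega))$ and $1\le\sigma<\infty$, and suppose that $\int_0^T|\nabla u|\,dt\in L^\sigma(\Omega)$. For a.e. $x_0\in\Omega$, the functions
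\[
w(t,x)=u(t,x_0)+\nabla u(t,x_0)\cdot(x-x_0),\qquad h(x)=\int_0^T|u(t,x)-w(t,x)|\,dt
\]
satisfy $\int_{B_r(x_0)}h\,dx=o(r^{N+1})$ as $r\to0$. If $\sigma>N$, then also $\|h\|_{L^\infty(B_r(x_0))}=o(r)$.
\end{lemma}

\begin{proof}
Regard $u$ and $\nabla u$ as functions of $x$ with values in $L^1(0,T)$. Let $x_0$ be a Lebesgue point of the first and an $L^\sigma$-Lebesgue point of the second. We have $h\in W^{1,\sigma}(\Omega)$ and $|\nabla h(x)|\le\int_0^T|\nabla u(t,x)-\nabla u(t,x_0)|\,dt$. Hence the averages of $h$ and of $|\nabla h|^\sigma$ over $B_r(x_0)$ tend to zero. By the Poincar\'e inequality, the averages of $h$ over $B_r(x_0)$ and $B_{r/2}(x_0)$ differ by $o(r)$. Summing over dyadic radii gives the first claim. The second then follows from Morrey's inequality.
\end{proof}

\section{The evolution problem}\label{sec:evolution}

We formulate \eqref{DMK} in terms of the flux $\q$ and the growth rate $\gamma=1+\mu_t/\mu$. For $\beta=1$ the natural bounds on $\mu$ and $\q$ are only in $L^1$, so we allow singular parts, written as densities with respect to a fixed singular measure.

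\begin{definition}\label{def:weak}
Let $\lambda$ be a finite nonnegative measure on $\Ob$, singular with respect to $\LN$, with $\lambda=0$ if $\beta<1$. Put $\m=\LN|_\Omega+\lambda$, and set $\mu_0=0$ $\lambda$-a.e. Let
\[
0\le\mu\in W^{1,1}_{loc}([0,\infty);L^1(\m)),\qquad u\in L^\infty_{loc}([0,\infty);H^1_\diamond(\Omega)),
\]
with $u(t)$ defined for all $t\ge0$, and write
\[
\E(t)=\int_\Omega fu(t)\,dx,\qquad M(t)=\int_{\Ob}\mu(t)^a\,d\m.
\]
We call $(\mu,u)$ a \emph{weak solution} of \eqref{DMK} if $\mu(0)=\mu_0$, $M$ is locally bounded, $e^{-t}\E(t)$ is nonincreasing, and there exist Borel functions $\gamma\ge0$ and $\q$ such that for a.e. $t>0$:
\begin{gather}
\mu_t=(\gamma-1)\mu\qquad\m\hbox{-a.e.};\label{w1}\\
\int_{\Ob}\q\cdot\nabla v\,d\m=\int_\Omega fv\,dx\qquad\hbox{for all }v\in C^1(\Ob);\label{w2}\\
\q=\mu\nabla u\quad\hbox{and}\quad\gamma\mu=|\q|^\beta\qquad\LN\hbox{-a.e.};\label{w3}\\
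|\q|\le\gamma\mu\qquad\lambda\hbox{-a.e.};\label{w4}\\
\int_{\Ob}\gamma^{2/\beta}\mu^a\,d\m\le\E(t).\label{w5}
\end{gather}
\end{definition}

When $\lambda=0$, conditions \eqref{w1}--\eqref{w3} are the usual weak form of \eqref{DMK}, and by \eqref{alg} condition \eqref{w5} is the energy inequality $\int\mu|\nabla u|^2\le\int fu$. If moreover $\mu$ is bounded on bounded time intervals, then \eqref{w5} and the monotonicity of $e^{-t}\E$ are automatic. Indeed, $u(t)$ is then a valid test function, $e^t\mu$ is nondecreasing, and
\[
e^{-t}\E(t)=\max_{v\in H^1(\Omega)}\int_\Omega\big(2fv-e^t\mu(t)|\nabla v|^2\big)\,dx.
\]
So global classical solutions are weak solutions. For every weak solution, \eqref{w1} gives
\begin{equation}\label{log}
\mu(t)=\mu_0\exp\int_0^t(\gamma-1)\,ds\ \ge\ c_0e^{-t}\qquad\LN\hbox{-a.e.}
\end{equation}

We construct solutions by an implicit time discretisation. For an integer $n\ge2$, put
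\[
\tau=\frac1n,\qquad\ell=N+1,\qquad\kappa=\Big(1-\frac\tau\ell\Big)^\ell\ge\frac12 .
\]
The choice $\ell>N$ will allow us to use Morrey's inequality when $\beta=1$.

\begin{lemma}\label{lem:scheme}
There exist linear spaces $H^1(\Omega)=V^0\supset V^1\supset\dots$ and functions $u^k\in V^k\cap H^1_\diamond(\Omega)$, $\mu^k\in L^a(\Omega)$, with $\mu^0=\mu_0$, such that
\begin{gather}
\int_\Omega\mu^k\nabla u^k\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\hbox{for all }v\in V^k,\ k\ge0;\label{s1}\\
\mu^k=\mu^{k-1}\Big(1+\frac\tau\ell(\gamma^k-1)\Big)^\ell,\qquad\gamma^k=(\mu^k)^{\beta-1}|\nabla u^k|^\beta,\qquad k\ge1.\label{s2}
\end{gather}
The space $V^k$ contains every $v\in H^1(\Omega)$ with $|\nabla v|\le C(1+|\nabla u^k|)$ for some $C$. Moreover, if $\E^k=\int_\Omega fu^k\,dx$ and $M^k=\int_\Omega(\mu^k)^a\,dx$, then $\E^k+M^k/a$ is nonincreasing in $k$, and
\begin{gather}
M^k-M^{k-1}\le\frac{p'}2\,\tau\,(\E^k-M^k);\label{s3}\\
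c_0\int_\Omega|\kappa^k\nabla u^k-\kappa^j\nabla u^j|^2dx\le\kappa^j\E^j-\kappa^k\E^k\qquad\hbox{for }j\le k.\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1.} For $y>0$ and $g\ge0$, the equation
\[
S=y\Big(1-\frac\tau\ell+\frac\tau\ell S^{\beta-1}g^\beta\Big)^\ell
\]
has a unique positive solution $S=S(y,g)$, because its right-hand side is nonincreasing in $S$. The function $S$ is continuous, nondecreasing in both variables, and at least $\kappa y$. Using this monotonicity in the equation, we get
\begin{equation}\label{doubling}
S(\theta y,\theta'g)\le\theta\,(\theta')^\ell S(y,g)\qquad\hbox{for }\theta,\theta'\ge1.
\end{equation}

The function $u^0$ is given by the Lax--Milgram theorem. Suppose that $\mu^{k-1}\in L^a(\Omega)$ is bounded below by a positive constant, and set
\[
\Phi_k(x,g)=\int_0^gS(\mu^{k-1}(x),s)\,s\,ds,\qquad V^k=\Big\{v\in H^1(\Omega):\int_\Omega\Phi_k(x,|\nabla v|)\,dx<\infty\Big\}.
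\]
The function $\Phi_k$ is convex and increasing in $g$. It satisfies
\[
\Phi_k(x,g)\ge\tfrac\kappa2\mu^{k-1}g^2,\qquad\Phi_k(x,2g)\le C\Phi_k(x,g),\qquad\Phi_k(x,1)\le C_k\,\mu^{k-1}.
\]
So $V^k$ is a linear space which contains the Lipschitz functions. By the direct method, $\int_\Omega(\Phi_k(x,|\nabla v|)-fv)\,dx$ has a minimiser $u^k$ in $H^1_\diamond(\Omega)$, and the stated property of $V^k$ follows from the same bounds. Put $\mu^k=S(\mu^{k-1},|\nabla u^k|)\ge\kappa\mu^{k-1}$. Then \eqref{s2} holds. Equation \eqref{s1} is the Euler--Lagrange equation, where convexity justifies differentiating under the integral in the directions of $V^k$.

In particular $\E^k=\int_\Omega\mu^k|\nabla u^k|^2dx$. Where $\gamma^k\le1$ we have $\mu^k\le\mu^{k-1}$, and elsewhere $(\mu^k)^a\le\mu^k|\nabla u^k|^2$ by \eqref{alg}. Thus $\mu^k\in L^a(\Omega)$. Finally, \eqref{doubling} gives $\Phi_k\le\kappa^{-1}\Phi_{k+1}$, so $V^{k+1}\subset V^k$.

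{\flushleft\bf Step 2.} For $j\le k$, the function $u^k$ is a valid test function at step $j$. Hence, for every $\theta\in\R$,
\begin{equation}\label{expand}
\int_\Omega\mu^j|\theta\nabla u^k-\nabla u^j|^2dx=\theta^2\int_\Omega\mu^j|\nabla u^k|^2dx-2\theta\E^k+\E^j.
\end{equation}
Take $\theta=\kappa^{k-j}$, use $\theta\mu^j\le\mu^k$ and $\mu^j\ge\kappa^jc_0$, and multiply by $\kappa^j$. This gives \eqref{s4}. Taking instead $\theta=1$ and $j=k-1$, we get
\[
\E^k-\E^{k-1}\le-\int_\Omega(\mu^k-\mu^{k-1})|\nabla u^k|^2dx=-\int_\Omega(\mu^k-\mu^{k-1})(\mu^k)^{a-1}(\gamma^k)^{2/\beta}dx.
\]
By convexity,
\begin{equation}\label{convM}
\frac{M^k-M^{k-1}}a\le\int_\Omega(\mu^k-\mu^{k-1})(\mu^k)^{a-1}dx.
\end{equation}
The sum of the two right-hand sides is nonpositive, since $\mu^k-\mu^{k-1}$ has the sign of $\gamma^k-1$. This proves the monotonicity. Lastly, Taylor's formula for the convex function $s\mapsto s^{-\ell}$ on $[\frac12,\infty)$ and \eqref{s2} yield
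\begin{equation}\label{taylor}
0\le(\gamma^k-1)\mu^k-\frac{\mu^k-\mu^{k-1}}\tau\le C\tau(\gamma^k-1)^2\mu^k.
\end{equation}
Now \eqref{s3} follows from \eqref{convM}, \eqref{taylor} and \eqref{young}.
\end{proof}

Let $\mu_n$ be the piecewise affine function of $t$ with $\mu_n(k\tau)=\mu^k$. For $t\ge0$ with $(k-1)\tau<t\le k\tau$, set
\[
\hm_n(t)=\mu^k,\qquad u_n(t)=u^k,\qquad\q_n(t)=\mu^k\nabla u^k.
\]

\begin{lemma}\label{lem:bounds}
For every $T\in\mathbb N$ there exists $C$, independent of $n$, such that for $t\in[0,T]$
\begin{gather}
\int_\Omega\big(\hm_n^a+\hm_n|\nabla u_n|^2+|\partial_t\mu_n|\big)dx\le C,\qquad\|\hm_n-\mu_n\|_{L^1(\Omega)}\le C\tau,\label{b1}\\
C^{-1}\le\mu_n(t)\le2\hm_n(t)\le C\mu_n(T),\label{b2}\\
\partial_t\mu_n=(\mu_n|\nabla u_n|)^\beta-\mu_n+R_n,\qquad R_n\to0\ \hbox{ in }L^\infty(0,T;L^1(\Omega)).\label{b3}
\end{gather}
Along a subsequence, $u_n(t)\to u(t)$ in $L^2(\Omega)$ and weakly in $H^1(\Omega)$ for every $t\ge0$. The limit belongs to $L^\infty_{loc}([0,\infty);H^1_\diamond(\Omega))$, and $e^{-t}\int_\Omega fu(t)\,dx$ is nonincreasing. If $\beta=1$, then also
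\begin{equation}\label{b4}
\bigg\|\int_0^T|\nabla u_n|\,dt\bigg\|_{L^\ell(\Omega)}+\bigg\|\int_0^T|\nabla u|\,dt\bigg\|_{L^\ell(\Omega)}\le C.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\kappa^{-k}\mu^k$ is nondecreasing, and $\kappa^k\to e^{-t}$ when $k\tau\to t$. This gives \eqref{b2}. The numbers $\E^k$ and $M^k$ are bounded, so by \eqref{alg} and the lower bound on $\mu^k$, so is $\int_\Omega(1+\gamma^k)^2\mu^k\,dx$ for $k\tau\le T$. Then \eqref{taylor} gives \eqref{b1}, and shows that $\partial_t\mu_n-|\q_n|^\beta+\hm_n$ is of order $\tau$ in $L^1(\Omega)$. Since $|\hm_n-\mu_n|\le\hm_n$, the Cauchy--Schwarz inequality gives $\int_\Omega|\hm_n-\mu_n||\nabla u_n|\,dx\le C\sqrt\tau$, and \eqref{b3} follows.

The functions $u_n(t)$, $t\le T$, are bounded in $H^1(\Omega)$. By \eqref{s4} and Helly's theorem, we may assume that the nonincreasing step functions with values $\kappa^k\E^k$ converge at every $t$. We may also assume that $u_n(t)$ converges in $L^2(\Omega)$ for $t$ in a countable dense set containing the discontinuities of that limit. By \eqref{s4}, $u_n(t)$ is then a Cauchy sequence in $L^2(\Omega)$ at all other times as well. The properties of $u$ follow.

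If $\beta=1$, then $\gamma^k=|\nabla u^k|$, and \eqref{s2} implies
\[
\frac{\mu_n(T)}{\kappa^{nT}\mu_0}\ge\prod_{k=1}^{nT}\Big(1+\frac\tau\ell|\nabla u^k|\Big)^\ell\ge\bigg(1+\frac1\ell\int_0^T|\nabla u_n|\,dt\bigg)^\ell.
\]
The left-hand side is bounded in $L^1(\Omega)$. This proves \eqref{b4} for $u_n$, and for $u$ by weak lower semicontinuity.
\end{proof}

The expected limit of $\mu_n$ is determined by $u$. For a.e. $x$, let $b(\cdot,x)$ be the positive solution of
\begin{equation}\label{ode}
b_t=(b\,|\nabla u|)^\beta-b,\qquad b(0,x)=\mu_0(x).
\end{equation}
This equation is linear in $b^{1-\beta}$ if $\beta<1$, and in $\log b$ if $\beta=1$. Hence $b$ is defined for all times, is measurable, and satisfies $b\ge c_0e^{-t}$. The next result is the main step in the existence proof. It says that a failure of strong convergence can only be carried by a null set.

\begin{proposition}\label{prop:compact}
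Let $T\in\mathbb N$. Then $b$ and $b\nabla u$ are integrable on $(0,T)\times\Omega$. Along a further subsequence, the functions
\[
F_n(x)=\int_0^T\big(|\hm_n-b|+|\q_n-b\nabla u|\big)\,dt
\]
converge weakly* to a measure $F$ on $\Ob$ which is singular with respect to $\LN$.
\end{proposition}

\begin{proof}
By \eqref{b1}, we may assume that the measures
\[
\Lambda_n=\Big(\mu_n(T)^a+\int_0^T\hm_n|\nabla u_n|^2dt\Big)\LN
\]
converge weakly* on $\Ob$ to some $\Lambda$. Almost every $x_0\in\Omega$ has the following properties: $\Lambda$ has a finite density at $x_0$; $x_0$ is a Lebesgue point of $\mu_0$ and $f$; the function $\xi(t):=\nabla u(t,x_0)$ belongs to $L^2(0,T)$; and Lemma \ref{lem:diff} holds at $x_0$, with $\sigma=1$ if $\beta<1$ and $\sigma=\ell$ if $\beta=1$. Fix such a point, let $w$ and $h$ be as in that lemma, and write $b_0(t)=b(t,x_0)$ and $B_r=B_r(x_0)$.

Let $\phi_r$ be a standard mollifier supported in $B_r$, and write $\av{g}=\int g\,\phi_r\,dx$. Fix $\delta,\varepsilon\in(0,1)$. In Steps 1--3, $o(1)$ denotes a quantity which vanishes when we take $\limsup_{n\to\infty}$ and then let $r\to0$. Similarly, $O(1)$ denotes a quantity whose iterated upper limit is bounded independently of $\delta$ and $\varepsilon$. The constants $C$ may depend on $x_0$, but not on $n,r,\delta,\varepsilon$.

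{\flushleft\bf Step 1.} By \eqref{b2} and the choice of $x_0$,
\begin{equation}\label{c1}
\sup_{t\le T}\,r^{-N}\int_{B_r}\hm_n\,dx+r^{-N}\int_0^T\!\!\int_{B_r}\hm_n|\nabla u_n|^2\,dx\,dt=O(1).
\end{equation}
Let $\chi$ be the characteristic function of $\{|u_n-w|<\delta r\}$. We claim that
\begin{equation}\label{c2}
\int_0^T\av{(1-\chi)\,\hm_n\,(1+|\nabla u_n|+|\xi|)}dt=o(1).
\end{equation}
Put $h_n=\int_0^T|u_n-w|\,dt$, so that $h_n\to h$ in $L^1(\Omega)$. By \eqref{b2} and Chebyshev's inequality in $t$,
\[
I:=\int_0^T\!\!\int_{B_r}(1-\chi)\hm_n\,dx\,dt\le C\int_{B_r}\mu_n(T)\min\Big\{T,\frac{h_n}{\delta r}\Big\}dx.
\]
If $\beta<1$, then $a>1$, and H\"older's inequality gives
\[
I\le C\Lambda_n(B_r)^{1/a}\Big(\frac1{\delta r}\int_{B_r}h_n\,dx\Big)^{1-1/a}.
\]
If $\beta=1$, then $h_n$ is bounded in $W^{1,\ell}(\Omega)$ by \eqref{b4}. Hence $h_n\to h$ uniformly, and we use
\[
I\le C\Lambda_n(B_r)\,\frac{\|h_n\|_{L^\infty(B_r)}}{\delta r}.
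\]
In both cases Lemma \ref{lem:diff} shows that $r^{-N}I=o(1)$. Now \eqref{c2} follows from \eqref{c1} and the Cauchy--Schwarz inequality.

{\flushleft\bf Step 2.} Define
\[
D(t)=\av{\big(\sqrt{\mu_n}-\sqrt{b_0}\big)^2},\qquad X(t)=\av{\chi\,\hm_n|\nabla u_n-\xi|^2}.
\]
We estimate $X$ in terms of $D$. Let $\psi$ be the truncation of $u_n-w$ at the levels $\pm\delta r$, so that $\nabla\psi=\chi(\nabla u_n-\xi)$. By Lemma \ref{lem:scheme} we may take $v=\phi_r\psi$ in \eqref{s1}. We obtain
\[
\av{\hm_n\nabla u_n\cdot\nabla\psi}\le\delta A(t),\qquad A(t):=Cr^{-N}\int_{B_r}\big(r|f|+|\q_n|\big)dx,
\]
and $\int_0^TA\,dt=O(1)$ by \eqref{c1}. Integration by parts also gives $|\av{\nabla\psi}|\le C\delta$. Therefore
\begin{align*}
X&=\av{\hm_n\nabla u_n\cdot\nabla\psi}-b_0\,\xi\cdot\av{\nabla\psi}-\xi\cdot\av{(\hm_n-b_0)\nabla\psi}\\
&\le\delta A+C\delta|\xi|+|\xi|\av{(\hm_n-b_0)^2/\hm_n}^{1/2}X^{1/2}.
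\end{align*}
Since $b_0$ is bounded and $\hm_n$ is bounded below,
\[
\frac{(\hm_n-b_0)^2}{\hm_n}\le C\big(\sqrt{\hm_n}-\sqrt{b_0}\big)^2\le C\big(\sqrt{\mu_n}-\sqrt{b_0}\big)^2+C|\hm_n-\mu_n|.
\]
By Young's inequality we conclude that
\begin{equation}\label{c3}
X\le C\delta\,(A+|\xi|)+C|\xi|^2\big(D+\av{|\hm_n-\mu_n|}\big).
\end{equation}

{\flushleft\bf Step 3.} We now estimate $D'$ in terms of $X$. By \eqref{b3} and \eqref{ode},
\begin{align*}
D'+D={}&|\xi|^\beta\av{\big(\sqrt{\mu_n}-\sqrt{b_0}\big)\big(\mu_n^{\beta-\frac12}-b_0^{\beta-\frac12}\big)}+\av{\big(1-\sqrt{b_0/\mu_n}\big)R_n}\\
&+\av{\big(\sqrt{\mu_n}-\sqrt{b_0}\big)\,\mu_n^{\beta-\frac12}\big(|\nabla u_n|^\beta-|\xi|^\beta\big)}.
\end{align*}
The first term is at most $C|\xi|^\beta D$, because $s\mapsto s^{2\beta-1}$ is Lipschitz on $[c,\infty)$ for each $c>0$. The second is at most $C\av{|R_n|}$. In the third we use $\mu_n^{\beta-1/2}\le C\sqrt{\mu_n}$. The contribution of $\{\chi=0\}$ is then bounded by a constant times the integrand in \eqref{c2}. On $\{\chi=1\}$ we put $\omega=|\xi|+\varepsilon$ and use
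\[
\big||\nabla u_n|^\beta-|\xi|^\beta\big|\le\varepsilon^\beta+\big|(|\nabla u_n|+\varepsilon)^\beta-\omega^\beta\big|\le\varepsilon^\beta+\omega^{\beta-1}|\nabla u_n-\xi|.
\]
The contribution of this set is thus at most
\[
C\varepsilon^\beta(D+1)+C\omega^{\beta-1}\sqrt{DX}\le C\varepsilon^\beta(D+1)+C\omega^\beta D+C\omega^{\beta-2}X.
\]
We insert \eqref{c3} and note that $\omega^{\beta-2}|\xi|^2\le\omega^\beta\le2+|\xi|$. This yields
\[
D'\le C(1+|\xi|)D+C\varepsilon^\beta+C\varepsilon^{\beta-2}\delta\,(A+|\xi|)+Z(t),
\]
where $Z\ge0$ and $\int_0^TZ\,dt=o(1)$ by \eqref{b1}, \eqref{b3} and \eqref{c2}. Also $D(0)=o(1)$, as $x_0$ is a Lebesgue point of $\mu_0$. Gronwall's lemma gives
\[
\sup_{[0,T]}D\le C\varepsilon^\beta+\varepsilon^{\beta-2}\delta\,O(1)+o(1).
\]
The function $D$ does not depend on $\delta$ or $\varepsilon$. Letting $\delta\to0$ and then $\varepsilon\to0$, we get $\sup_{[0,T]}D=o(1)$, and hence $\sup_{[0,T]}\av{|\hm_n-b_0|}=o(1)$. Moreover, \eqref{c1}--\eqref{c3} now give
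\[
\int_0^T\av{\hm_n|\nabla u_n-\xi|}dt\le\sqrt\delta\,O(1)+o(1).
\]
Since $\q_n-b_0\xi=\hm_n(\nabla u_n-\xi)+(\hm_n-b_0)\xi$ and $\delta$ is arbitrary,
\begin{equation}\label{c4}
\lim_{r\to0}\limsup_{n\to\infty}\int_0^T\av{|\hm_n-b_0|+|\q_n-b_0\xi|}dt=0.
\end{equation}

{\flushleft\bf Step 4.} We have $\big(\int_0^T(\hm_n+|\q_n|)\,dt\big)\LN\le C\Lambda_n$, with $C$ independent of $x_0$. So \eqref{c4} implies
\[
\int_0^T\big(b+b|\nabla u|\big)(t,x_0)\,dt\le C\frac{d\Lambda}{d\LN}(x_0)\qquad\hbox{for a.e. }x_0.
\]
Thus $b$ and $b\nabla u$ are integrable, $F_n$ is bounded in $L^1(\Omega)$, and a subsequence converges weakly* to a measure $F$. Almost every $x_0$ is a Lebesgue point of $b$ and $b\nabla u$, regarded as functions with values in $L^1(0,T)$. At such points \eqref{c4} gives $\int\phi_r\,dF\to0$ as $r\to0$. Hence the absolutely continuous part of $F$ vanishes.
\end{proof}

\begin{theorem}\label{thm:existence}
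Assume (A1)--(A2) and $0<\beta\le1$. Then problem \eqref{DMK} has a weak solution on $[0,\infty)$. For this solution there is a function $\widetilde M\ge M$ such that $\E+\widetilde M/a$ is nonincreasing and
\begin{equation}\label{Mtilde}
\widetilde M(t)-M(0)\le\frac{p'}2\int_0^t\big(\E-\widetilde M\big)ds\qquad\hbox{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
By a diagonal argument, we may assume that the conclusions of Lemma \ref{lem:bounds} and Proposition \ref{prop:compact} hold for all $T\in\mathbb N$. In particular $e^{-t}\E$ is nonincreasing, and
\begin{equation}\label{Econv}
\int_\Omega\hm_n(t)|\nabla u_n(t)|^2dx=\int_\Omega fu_n(t)\,dx\to\E(t)\qquad\hbox{for all }t\ge0.
\end{equation}
By Lemma \ref{lem:scheme} and Helly's theorem, we may also assume that $\int_\Omega\hm_n(t)^a\,dx$ converges for every $t$. Its limit $\widetilde M$ is bounded, $\E+\widetilde M/a$ is nonincreasing, and \eqref{Mtilde} follows from \eqref{s3}.

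{\flushleft\bf Step 1.} Let $\beta<1$. By \eqref{alg} and \eqref{b1}, $\hm_n$ is bounded in $L^a$ and $\q_n$ is bounded in $L^{p'}$, where $a,p'>1$. So the functions $F_n$ are equi-integrable, and the singular measure $F$ must be zero. Hence $\hm_n\to\mu:=b$ and $\q_n\to\q:=b\nabla u$ in $L^1((0,T)\times\Omega)$. Set $\gamma=|\q|^\beta/\mu$. Then \eqref{w1} and \eqref{w3} hold by \eqref{ode}, and \eqref{w2} is the limit of \eqref{s1}. Condition \eqref{w5} follows from \eqref{Econv} and Fatou's lemma, applied to $|\q_n|^2/\hm_n$ on arbitrary time intervals. The functions $\mu_n$ are equi-Lipschitz with values in $L^1(\Omega)$, so they converge at every time, and $M\le\widetilde M$ by Fatou's lemma.

{\flushleft\bf Step 2.} Let $\beta=1$. By \eqref{b1}, we may assume that $\mu_n(t)\LN$ converges weakly* on $\Ob$ to a measure $\rho(t)$ for every $t$. The mass of $\rho(t)$ is $\widetilde M(t)$, and $e^t\rho(t)$ is nondecreasing. Let $\lambda=\sum_{T\ge1}2^{-T}\rho(T)^s$, where the superscript denotes the singular part. Then $\rho(t)=\mu(t)\m$, with $\mu$ locally Lipschitz from $[0,\infty)$ to $L^1(\m)$, and $M=\widetilde M$.

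By Lemma \ref{lem:lsc} and a further diagonal argument,
\[
\q_n\,dt\,dx\overset{*}{\rightharpoonup}\q\,dt\,d\m,\qquad|\q_n|\,dt\,dx\overset{*}{\rightharpoonup}\gamma\mu\,dt\,d\m
\]
on each $[0,T]\times\Ob$, for some $\q$ and $\gamma$ with $|\q|\le\gamma\mu$. The same lemma with $\zeta=\zeta(t)$, together with \eqref{Econv}, gives \eqref{w5}. Conditions \eqref{w1} and \eqref{w2} are the limits of \eqref{taylor} and \eqref{s1}. Finally, consider the weak* limits of
\[
\hm_n-b,\qquad\q_n-b\nabla u,\qquad|\q_n|-b|\nabla u|.
\]
The projections of their total variations onto $\Ob$ are bounded by the singular measure $F$. Hence $\mu=b$, $\q=b\nabla u$ and $\gamma\mu=b|\nabla u|$ a.e. with respect to the Lebesgue measure, which is \eqref{w3}.
\end{proof}

We next check that the relaxation used for $\beta=1$ creates no spurious solutions while a regular solution exists. The result applies in particular to the local solutions of \cite{FCP}.

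\begin{theorem}\label{thm:weakstrong}
Let $\beta=1$, and let $(\bar\mu,\bar u)$ solve \eqref{DMK} on $[0,T]$, with $\bar u(t)\in C^1(\Ob)\cap H^1_\diamond(\Omega)$ and $\nabla\bar u$ bounded. Then every weak solution with the same data satisfies $\mu(t)\m=\bar\mu(t)\LN$ and $u(t)=\bar u(t)$ for a.e. $t\in[0,T]$.
\end{theorem}

\begin{proof}
The function $\bar\mu$ is bounded above and below by positive constants. Set
\[
D=\int_\Omega(\sqrt\mu-\sqrt{\bar\mu})^2dx+\int\mu\,d\lambda,\qquad X=\int_\Omega\mu|\nabla u-\nabla\bar u|^2dx+\int\gamma^2\mu\,d\lambda.
\]
Subtracting \eqref{w2} with $v=\bar u$ from \eqref{w5}, we get
\begin{align*}
\int_\Omega\mu\nabla u\cdot\nabla(u-\bar u)\,dx+\int(\gamma^2\mu-\q\cdot\nabla\bar u)\,d\lambda&\le\int_\Omega f(u-\bar u)\,dx\\
&=\int_\Omega\bar\mu\nabla\bar u\cdot\nabla(u-\bar u)\,dx.
\end{align*}
By \eqref{log}, $(\mu-\bar\mu)^2/\mu\le C(\sqrt\mu-\sqrt{\bar\mu})^2$ holds $\LN$-a.e. Using also \eqref{w4}, we find
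\[
X\le\int_\Omega(\bar\mu-\mu)\nabla\bar u\cdot\nabla(u-\bar u)\,dx+\int\q\cdot\nabla\bar u\,d\lambda\le C\sqrt{DX},
\]
that is, $X\le CD$. Consequently,
\[
D'+D=\int_\Omega(\sqrt\mu-\sqrt{\bar\mu})\big(\sqrt\mu|\nabla u|-\sqrt{\bar\mu}|\nabla\bar u|\big)dx+\int\gamma\mu\,d\lambda\le CD+C\sqrt{DX}\le CD.
\]
Since $D(0)=0$, both $D$ and $X$ vanish.
\end{proof}

\section{The long-time behaviour}\label{sec:asymptotics}

In this section $(\mu,u)$ is an arbitrary weak solution, and $\z,\mu^*,u^*,W$ are as in Theorem \ref{thm:stationary}. Limits as $t\to\infty$ are taken outside the null set of times at which \eqref{w1}--\eqref{w5} fail. We study the \emph{duality gap}
\[
\G(t)=\frac12\E(t)+\frac1{2a}M(t)-\frac W{p'},
\]
which is the difference between the functional of \cite{FDCP,FCP2} and the value of \eqref{D}. First we split it into nonnegative parts.

\begin{lemma}\label{lem:gap}
For a.e. $t$ we have, if $\beta<1$,
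\begin{equation}\label{gap1}
\int_\Omega\mu|\nabla u-\nabla u^*|^2dx+\int_\Omega\Big(\frac{\mu^a-(\mu^*)^a}a-(\mu^*)^{a-1}(\mu-\mu^*)\Big)dx\le2\G,
\end{equation}
and, if $\beta=1$,
\begin{equation}\label{gap2}
\int_\Omega\mu|\nabla u-\nabla u^*|^2dx+\int_\Omega\mu\,(1-|\nabla u^*|^2)\,dx+\int(\gamma-1)^2\mu\,d\lambda\le2\G.
\end{equation}
All these integrands are nonnegative.
\end{lemma}

\begin{proof}
Let $\beta<1$. Then $\q\in L^{p'}$ by \eqref{alg}, so \eqref{w2} extends to $v=u^*$ and gives $\int_\Omega\mu\nabla u\cdot\nabla u^*dx=W$. Expand the square and use \eqref{w5} and $|\nabla u^*|^2=(\mu^*)^{a-1}$. The left-hand side of \eqref{gap1} is then at most
\[
\E-2W+\frac{M-W}a+W=2\G,
\]
because $1+1/a=2/p'$.

Let $\beta=1$. We test \eqref{w2} with mollifications of a $1$-Lipschitz extension of $u^*$. By dominated convergence and \eqref{w4},
\[
W\le\int_\Omega\mu\nabla u\cdot\nabla u^*dx+\int\gamma\mu\,d\lambda.
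\]
So by \eqref{w5} the left-hand side of \eqref{gap2} is at most $\E+M-2W=2\G$.
\end{proof}

Next we show that the gap is integrable in time. Put $\nu^*=|\z|^{p'}=(\mu^*)^a$ and
\[
H_0=\int_\Omega\Big(\nu^*\log\frac{\nu^*}{\mu_0^a}-\nu^*+\mu_0^a\Big)dx.
\]
This number is finite, since $\nu^*\in L^{2/p'}(\Omega)$ and $2/p'>1$.

\begin{lemma}\label{lem:entropy}
For all $t\ge0$,
\begin{equation}\label{ent}
-M(0)\le a\int_0^t(\E-W)\,ds\le a\int_\Omega\nu^*\log\frac{\mu(t)}{\mu_0}\,dx\le H_0+M(t)-M(0).
\end{equation}
Moreover, $\int_0^\infty\G\,dt\le H_0/(ap')$, the function $M$ is bounded, and $\G(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We pair the optimal field with $\nabla u(t)$. By \eqref{green}, \eqref{alg}, H\"older's inequality and \eqref{w5},
\[
\E=\int_\Omega\z\cdot\nabla u\,dx\le\int_\Omega|\z|\,\gamma^{1/p'}(\mu|\nabla u|^2)^{1/p}dx\le\Big(\int_\Omega\nu^*\gamma\,dx\Big)^{1/p'}\E^{1/p}.
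\]
Hence $\E-W\le\int_\Omega\nu^*(\gamma-1)\,dx$. Integrating in time and using \eqref{log}, we obtain the second inequality in \eqref{ent}. The third follows from $\nu^*\log(\mu^a/\nu^*)\le\mu^a-\nu^*$.

By \eqref{w1}, \eqref{w5} and \eqref{young}, the function $M$ is locally absolutely continuous and
\begin{equation}\label{Mprime}
M'=a\int_{\Ob}(\gamma-1)\mu^a\,d\m\le\frac{p'}2(\E-M).
\end{equation}
The definition of $\G$ can be rewritten as
\begin{equation}\label{Gid}
a(\E-W)=ap'\,\G+\frac{p'}2(\E-M).
\end{equation}
Therefore
\[
a\int_0^t(\E-W)\,ds\ge ap'\int_0^t\G\,ds+M(t)-M(0).
\]
As $\G\ge0$ a.e., this proves the first inequality in \eqref{ent}. Combined with the other two, it gives the bound on $\int_0^\infty\G\,dt$.

Let $L=\G+W/p'$ and $t-\theta\le s\le t$. Since $e^{-t}\E$ is nonincreasing, we have $\E\le e^\theta\E(s)$ on $[s,t]$. Together with \eqref{Mprime}, this gives $L(t)\le(1+\theta)e^\theta L(s)$. Averaging over $s$, we get
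\[
\limsup_{t\to\infty}L(t)\le(1+\theta)e^\theta\,\frac W{p'}.
\]
Thus $M$ is bounded, and letting $\theta\to0$ shows that $\G(t)\to0$.
\end{proof}

We can now prove the conjectured convergence.

\begin{theorem}\label{thm:convergence}
Assume (A1)--(A2) and $0<\beta\le1$. Every weak solution of \eqref{DMK} has the following properties as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta=1$, then $\mu(t)\m\to\mu^*\LN$ and $\q(t)\m\to\z\LN$ weakly* as measures on $\Ob$.
\item[(ii)] If $\beta<1$, then $\mu(t)\to\mu^*$ in $L^a(\Omega)$ and $\q(t)\to\z$ in $L^{p'}(\Omega;\R^N)$.
\item[(iii)] For every solution $u^*$ of \eqref{D}, we have $\int_\Omega\mu(t)|\nabla u(t)-\nabla u^*|^2dx\to0$, and $\nabla u(t)\to\nabla u^*$ in measure on $\{\mu^*>0\}$.
\item[(iv)] The averages $U(t)=\frac1t\int_0^tu\,ds$, $t\ge1$, are bounded in $W^{1,r}(\Omega)$ for every $r<p$, and all their weak cluster points solve \eqref{D}.
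\end{enumerate}
In particular, $U(t)$ converges weakly to $u^*$ if $\beta<1$, and approaches the set of Kantorovich potentials uniformly if $\beta=1$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\beta=1$. The measure $\q(t)\m$ is admissible, so
\[
W\le\int|\q|\,d\m\le\int\gamma\mu\,d\m\le\frac{\E+M}2=W+\G.
\]
Hence every weak* cluster point of $\q(t)\m$ solves \eqref{P}, and therefore equals $\z\LN$. Since the total masses converge, we also have $|\q(t)|\m\to\mu^*\LN$ weakly*. Furthermore,
\[
\int_{\{\mu>0\}}\frac{(|\q|-\mu)^2}\mu\,d\m\le\E-2W+M=2\G,
\]
and $\q=0$ where $\mu=0$. So $\int\big||\q|-\mu\big|\,d\m\le\sqrt{2M\G}\to0$, and (i) follows.

{\flushleft\bf Step 2.} Let $\beta<1$. The second integral in \eqref{gap1} tends to zero. By the strict convexity of $s\mapsto s^a$, it follows that $\mu(t)\to\mu^*$ in measure, and hence weakly in $L^a(\Omega)$. The same integral then shows that $M(t)\to W$, so the convergence is strong. Next, write
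\[
\q-\z=\sqrt\mu\cdot\sqrt\mu\,(\nabla u-\nabla u^*)+(\mu-\mu^*)\nabla u^*.
\]
Since $\frac1{2a}+\frac12=\frac1a+\frac1p=\frac1{p'}$, H\"older's inequality and \eqref{gap1} complete the proof of (ii).

{\flushleft\bf Step 3.} The first claim in (iii) follows from Lemmas \ref{lem:gap} and \ref{lem:entropy}. As $M$ is bounded, $\log^+\mu(t)$ is bounded in every $L^r(\Omega)$ with $r<\infty$. The lower bound in \eqref{ent} therefore gives $\int_\Omega\nu^*\log^-\mu(t)\,dx\le C$. For $\delta>0$ and $\varepsilon\in(0,1)$, we separate the sets $\{\mu<\varepsilon\}$ and $\{\mu\ge\varepsilon\}$ to obtain
\[
\int_{\{|\nabla u(t)-\nabla u^*|>\delta\}}\min\{\nu^*,1\}\,dx\le\frac C{|\log\varepsilon|}+\frac{2\G(t)}{\varepsilon\delta^2}.
\]
Letting $t\to\infty$ and then $\varepsilon\to0$ proves (iii).

{\flushleft\bf Step 4.} By \eqref{alg}, \eqref{log} and H\"older's inequality in time,
\[
|\nabla U(t)|\le\Big(1+\frac1t\log^+\frac{\mu(t)}{\mu_0}\Big)^{1/p'}Y(t),\qquad Y(t)=\Big(\frac1t\int_0^t\mu|\nabla u|^2ds\Big)^{1/p},
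\]
where $Y\equiv1$ if $\beta=1$. The first factor tends to $1$ in every $L^r(\Omega)$ with $r<\infty$. By \eqref{ent},
\[
\int_\Omega fU(t)\,dx=\frac1t\int_0^t\E\,ds\to W,
\]
and for $\beta<1$ the same average bounds $\int_\Omega Y(t)^p\,dx$. Hence $U(t)$ is bounded in $W^{1,r}(\Omega)$ for $r<p$. Each weak cluster point $v$ satisfies $\int_\Omega fv\,dx=W$. It also satisfies $|\nabla v|\le1$ if $\beta=1$, and $\int_\Omega|\nabla v|^p\,dx\le W$ if $\beta<1$. So $v$ attains the value $W/p'$ of \eqref{D}. The last assertion follows from the uniqueness of $u^*$ for $\beta<1$, and from the compact embedding $W^{1,r}(\Omega)\subset C(\Ob)$ for $r>N$.
\end{proof}

\begin{theorem}\label{thm:rate}
The solution given by Theorem \ref{thm:existence} satisfies, for a.e. $t>0$,
\[
\frac12\int_\Omega\mu(t)|\nabla u(t)-\nabla u^*|^2dx\le\G(t)\le\frac{\beta H_0}{(2-\beta)^2\,t}.
\]
\end{theorem}

\begin{proof}
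Define $\widetilde\G$ like $\G$, with $\widetilde M$ in place of $M$. Then $\widetilde\G\ge\G$, the function $\widetilde\G$ is nonincreasing, and \eqref{Gid} holds for $\widetilde\G$ and $\widetilde M$. By \eqref{Mtilde} and \eqref{ent},
\[
ap'\,t\,\widetilde\G(t)\le ap'\int_0^t\widetilde\G\,ds\le a\int_0^t(\E-W)\,ds-\widetilde M(t)+M(0)\le H_0.
\]
It remains to use Lemma \ref{lem:gap} and $ap'=(2-\beta)^2/\beta$.
\end{proof}

\begin{remark}
Let $\beta=1$, and suppose that the classical solution of \cite{FCP} exists for all times. By Theorem \ref{thm:weakstrong} it is the solution given by Theorem \ref{thm:existence}. So it converges to the transport density, with $\G(t)\le H_0/t$. If instead it ceases to exist in finite time, Theorem \ref{thm:existence} provides a continuation with the same limit and the same rate.
\end{remark}

\begin{example}
Let $\Omega$ be a ball, and let $f$ and $\mu_0$ be radial. Then $\z$ is radial, and
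\[
\mu(t)=e^{-t}\mu_0+(1-e^{-t})\mu^*,\qquad\nabla u(t)=\frac\z{\mu(t)}
\]
define a weak solution with $\lambda=0$. Suppose that $\beta=1$ and that $\z$ vanishes on an annulus. There $\nabla u(t)=0$ for all $t$, while a Kantorovich potential may have any radial slope in $[-1,1]$. So the set $\{\mu^*>0\}$ in Theorem \ref{thm:convergence}(iii) cannot be replaced by $\Omega$.
\end{example}

\end{document}
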